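\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Acc}{Acc}

\title{The size of the monoid of a random automaton:\\ stretched exponential bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that reversing a random deterministic automaton with $n$ states causes a stretched exponential blow-up. With high probability, the minimal automaton of the mirror language and the transition monoid both have between $\exp(n^{1/2-o(1)})$ and $\exp(n^{2/3+o(1)})$ elements. The same bounds follow for the running time of Brzozowski's minimisation algorithm, which was previously only known to be generically super-polynomial. If a vanishing proportion of the words of each length may be discarded, the exponent is exactly $1/2$. The upper bounds rest on a resampling inequality for random maps, which shows that every word of length $n^{1/3}$ has rank at most $n^{2/3+o(1)}$.
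\end{abstract}

\section{Introduction}

\subsection{The generic state complexity problem}

Several basic operations on deterministic automata have exponential cost in the worst case, the best known being reversal. The \textbf{generic state complexity problem} asks how large the result is when the input is chosen at random. For reversal, it is closely related to a question about semigroups: how many maps can be obtained by composing two random maps of a finite set?

Fix an alphabet $\Sigma$ with $q\geq 2$ letters. A \textbf{random automaton} is a uniformly random map $A:[n]\times\Sigma\to[n]$. Its initial state is $1$, and each state belongs to the set $F$ of final states independently with probability $1/2$. We write $x\cdot w$ for the state reached from $x$ by reading the word $w$. We write $\Acc$ for the set of states accessible from $1$, and $\mathcal L$ for the recognised language. We study two quantities:
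\begin{itemize}
\item the size of the \textbf{transition monoid} $\M$, which is the set of all maps $x\mapsto x\cdot w$ with $w\in\Sigma^*$;
\item the \textbf{reversal complexity} $R$, which is the number of states of the minimal complete automaton of the mirror of $\mathcal L$.
\end{itemize}
By Brzozowski's theorem \cite{Brz},
\begin{equation}\label{eq:R}
R=\#\big\{\{x\in\Acc : x\cdot w\in F\} : w\in\Sigma^*\big\}\leq|\M|.
\end{equation}
The size of the syntactic monoid of $\mathcal L$ lies between $R$ and $|\M|$. So does the size of the intermediate automaton built by Brzozowski's minimisation algorithm, which reverses and determinises its input twice. The running time of that algorithm is polynomial in $n$ and in this size.

\subsection{Previous works}

In the worst case, $R$ equals $2^n$ (see \cite{Lei}), and two maps can generate a monoid with $(1-o(1))n^n$ elements \cite{HK}. For permutations, the typical behaviour is essentially the worst one: by Dixon's theorem \cite{Dix}, two random permutations generate at least $n!/2$ elements with high probability.

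The closest work on random automata is that of De Felice and Nicaud \cite{DN1,DN2}. They proved that $R$ exceeds every fixed power of $n$ with high probability. Their argument uses the cycles of a single letter and the Erd\H os--Tur\'an law for the order of a random permutation, so it operates at the quasi-polynomial scale. Carayol, Duchon, Koechlin and Nicaud \cite{CDKN} later proved a super-polynomial lower bound for the determinisation of a random automaton with one additional transition. These results leave open whether the typical blow-up is quasi-polynomial, exponential, or in between. To our knowledge, no subexponential upper bound was known.

Another line of work, suggested by Cameron \cite{Cam} as an analogue of Dixon's theorem, concerns constant maps in $\M$. They exist with high probability \cite{Ber,Nic}, and some are given by words of length $n^{1/2+o(1)}$ \cite{CP,Mar}. These papers find \emph{one} word with a small image. To bound $|\M|$, we will need to control the image of \emph{every} long word.

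\subsection{Contributions}

Our main result shows that the blow-up is neither quasi-polynomial nor exponential. Below, $C$ denotes a constant depending only on $q$, whose value may change from line to line.

\begin{theorem}\label{thm:main}
The following bounds hold for all sufficiently large $n$.
\begin{itemize}
\item With probability at least $1-n^{-2}$, we have $\ln|\M|\leq n^{2/3}e^{C\sqrt{\ln n}}$.
\item For each fixed $\eps\in(0,1)$, with probability at least $1-C\sqrt\eps$, we have $\ln R\geq\frac12\eps\sqrt n$.
\end{itemize}
In particular, with high probability,
\[
\exp\big(n^{1/2-o(1)}\big)\leq R\leq|\M|\leq\exp\big(n^{2/3+o(1)}\big).
\]
\end{theorem}

The upper bound also applies to the other classical sources of exponential blow-up.

\begin{corollary}\label{cor:ops}
With high probability, each of the following languages is recognised by a deterministic automaton with at most $\exp(n^{2/3+o(1)})$ states:
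\begin{itemize}
\item the star $\mathcal L^*$;
\item the concatenation $\mathcal L'\mathcal L$, for any $\mathcal L'$ recognised by a deterministic automaton with $n$ states;
\item the language of any nondeterministic automaton obtained by adding one transition to $A$.
\end{itemize}
\end{corollary}

We can identify the exponent if a few words may be discarded. Call a set $\M_0\subseteq\M$ \textbf{essential} if, for every $\ell$, a proportion at least $1-1/n$ of the words of length $\ell$ act as elements of $\M_0$.

\begin{theorem}\label{thm:typical}
With high probability, the smallest essential set has $\exp(n^{1/2+o(1)})$ elements.
\end{theorem}

The upper bounds come from a uniform estimate on ranks. The \textbf{rank} $\rk(w)$ of a word is the size of its image $\im(w)=[n]\cdot w$.

\begin{theorem}\label{thm:rank}
Let $n$ be sufficiently large, let $1\leq L\leq n$, and let $\W\subseteq\Sigma^L$ be a fixed nonempty set of words. With probability at least $1-n^{-2}$, every $w\in\W$ satisfies
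\[
\rk(w)\leq e^{C\sqrt{\ln n}}\Big(\frac nL+L\ln\big(n|\W|\big)\Big).
\]
\end{theorem}

We do not determine the exponent for the whole monoid: Theorem \ref{thm:main} only places it between $1/2$ and $2/3$. We expect the lower value to be correct.

\begin{conjecture}\label{conj}
With high probability, $\ln R$ and $\ln|\M|$ are both $n^{1/2+o(1)}$.
\end{conjecture}

Remark \ref{rk:gap} explains why our argument stops at $2/3$.

\subsection{Structure of the paper and notation}

Section \ref{sec:resample} establishes the resampling inequality. Section \ref{sec:upper} uses it to prove Theorem \ref{thm:rank} and all the upper bounds. Section \ref{sec:lower} proves the lower bounds and is independent of the other two. A routine estimate on random words is proved in the appendix.

Limits are taken as $n\to\infty$, and an event holds with high probability if its probability tends to $1$. The elements of $E=[n]\times\Sigma$ are called \textbf{transitions}. A \textbf{partial automaton} $B$ is a map from a subset of $E$ to $[n]$. For $H\subseteq E$, we write $A-H$ for the restriction of $A$ to $E\setminus H$, and $A-e$ for $A-\{e\}$. The state $x\cdot_Bw$ is defined when the path from $x$ labelled $w$ uses only transitions of $B$, and $\im_B(w)$ is the set of states of this form. We will often use the fact that $\rk(w)\leq\rk(v)$ whenever $v$ is a factor of $w$.

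\section{A resampling inequality}\label{sec:resample}

A long word uses the same transitions many times, so its successive steps are not independent. We recover independence by hiding a sparse random set of transitions. Most paths avoid this set, and the hidden targets are independent and uniform given everything else. Hiding a random subset in this way is familiar from lower bounds for function inversion \cite{Yao,DTT}. We need a two-sided version for general statistics.

\begin{definition}
A \textbf{test of depth $D\geq1$} is a deterministic family of numbers $\phi_e(y,B)\in[0,1]$. It is indexed by a transition $e$, a state $y$, and a partial automaton $B$ which is undefined at $e$. It must satisfy two conditions:
\begin{enumerate}
\item[(i)] $\phi_e(y,B)$ does not decrease when transitions are added to $B$;
\item[(ii)] if $B'$ is obtained by deleting each transition of $B$ independently with probability $1/(2D)$, then $\E[\phi_e(y,B')]\geq\frac12\phi_e(y,B)$.
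\end{enumerate}
The \textbf{true score} and the \textbf{resampled score} of the test are
\[
X=\sum_{e\in E}\phi_e\big(A(e),A-e\big),\qquad
N=\sum_{e\in E}\frac1n\sum_{y\in[n]}\phi_e(y,A-e).
\]
\end{definition}

For example, the indicator of an increasing event is a test of depth $D$ if, whenever the event holds, it is witnessed by at most $D$ transitions.

\begin{lemma}\label{lem:resample}
For every test of depth $D$ and every $K>0$,
\[
\P(X>4N+8DK)\leq e^{-K},\qquad \P(N>4X+8DK)\leq e^{-K}.
\]
\end{lemma}

\begin{proof}
Let $p=1/(2D)$. Let $H$ contain each transition independently with probability $p$, independently of $A$. Set $B=A-H$ and
\[
X_H=\sum_{e\in H}\phi_e(A(e),B),\qquad N_H=\sum_{e\in H}\frac1n\sum_{y}\phi_e(y,B).
\]
Given $(H,B)$, the states $(A(e))_{e\in H}$ are independent and uniform. For $\xi\in[0,1]$ we have $\exp(\xi)\leq1+2\xi$ and $\exp(-\xi)\leq1-\xi/2$. Therefore
\begin{equation}\label{eq:exp}
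\E[\exp(X_H-2N_H)]\leq1,\qquad \E[\exp(N_H/2-X_H)]\leq1.
\end{equation}

Now condition on $A$ instead. Given that $e\in H$, the partial automaton $B$ is obtained from $A-e$ by independent deletions with probability $p$. Conditions (i) and (ii) thus give
\[
\frac p2X\leq\E[X_H\mid A]\leq pX,\qquad \frac p2N\leq\E[N_H\mid A]\leq pN.
\]
Applying Jensen's inequality in \eqref{eq:exp}, conditionally on $A$, we obtain
\[
\E[\exp(p(X/2-2N))]\leq1,\qquad \E[\exp(p(N/4-X))]\leq1.
\]
Both claims follow from Markov's inequality.
\end{proof}

\section{Ranks of words: the upper bounds}\label{sec:upper}

\subsection{Appending a word}

Suppose that the action of a word $v$ were independent of that of $u$. Two states of $\im(u)$ would then be merged by $v$ with probability at least $1/\rk(v)$. This suggests that inverse ranks are superadditive, up to a constant. We prove such a statement by resampling one letter placed between $u$ and $v$.

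\begin{proposition}\label{prop:step}
Fix words $u,v$ and a letter $c$ such that $w=ucv$ has length at most $L$. Fix $\rho\geq1$ and $K\geq1$, and set $\theta=16LK$. With probability at least $1-3e^{-K}$, the following implication holds. If
\[
\rk(v)\leq\rho,\qquad \rk(u)\geq8\theta,\qquad \rk(u)^2\geq256\rho\theta,
\]
then
\[
\frac1{\rk(w)}\geq\frac1{\rk(u)}+\frac1{2080\rho}.
\]
\end{proposition}

\begin{proof}
Write
\[
S=\im(u),\qquad k=|S|,\qquad Z=\im(w),\qquad \Delta=k-|Z|.
\]
For a partial automaton $B$, let $\mu_B(z)=\frac1n\#\{y: y\cdot_Bv=z\}$, and put $\mu=\mu_A$.

We use three tests of depth $2L$, each of which vanishes unless $e=(x,c)$ for some state $x$. We apply one inequality of Lemma \ref{lem:resample} to each of them. The additive error is $\theta$, and the total failure probability is at most $3e^{-K}$. From now on, assume that these three inequalities and the hypotheses of the implication hold.

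\medskip
\emph{Step 1: few states of $S$ depend on their own transition.} Let $G$ be the set of states $x$ such that $x\in\im_{A-(x,c)}(u)$. Consider the test
\[
\phi_{(x,c)}(y,B)=\one\{y\cdot_Bu'=x\text{ for some suffix $u'$ of $u$}\},
\]
where the empty suffix is allowed. Each pair $(y,u')$ contributes to at most one $x$, so $N\leq|u|+1\leq L$.

If $x\in S\setminus G$, take a path labelled $u$ which ends at $x$. It must use the transition $e=(x,c)$. The part of the path after the last use of $e$ shows that $\phi_e(A(e),A-e)=1$. Hence $|S\setminus G|\leq X\leq4L+\theta$. Since $8L\leq\theta$, we get
\begin{equation}\label{eq:G}
|G|-4L\geq k-2\theta.
\end{equation}

\emph{Step 2: the states of $S$ are sent to points with large preimages.} Consider
\[
\phi_{(x,c)}(y,B)=\one\{x\in\im_B(u)\}\,\min\{1,\,4\rho\,\mu_B(y\cdot_Bv)\},
\]
with value $0$ if $y\cdot_Bv$ is undefined. Condition (i) is clear. To check (ii), suppose that this value is positive, and fix a path in $B$ labelled $u$ which ends at $x$. For each $y'$ with $y'\cdot_Bv=y\cdot_Bv$, consider this path together with the two paths labelled $v$ from $y$ and $y'$. They use at most $2L$ transitions in total. Let $\xi\in[0,1]$ be the proportion of states $y'$ for which all three paths survive in $B'$. Then $\E[\xi]\geq1/2$ and $\phi_e(y,B')\geq\xi\,\phi_e(y,B)$, which proves (ii).

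Let $\beta(e)$ be the proportion of states whose path labelled $v$ in $A$ uses $e$. Since $\sum_e\beta(e)\leq L$, all but at most $4L$ transitions satisfy $\beta(e)\leq1/4$. Take such a transition $e=(x,c)$ with $x\in G$, and let $B=A-e$. The measure $\mu_B$ has total mass at least $3/4$, and it is supported on at most $\rho$ points. The points of mass less than $1/(4\rho)$ carry mass at most $1/4$ in total. Therefore $\phi_e(y,B)=1$ for at least half of the states $y$. By \eqref{eq:G}, $N\geq(k-2\theta)/2$.

On the other hand, choosing in $S$ one preimage of each point of $Z$ gives
\[
X\leq\sum_{x\in S}\min\{1,\,4\rho\,\mu(x\cdot cv)\}\leq\Delta+4\rho\,\mu(Z).
\]
Using $N\leq4X+\theta$ and $k\geq8\theta$, we conclude that
\begin{equation}\label{eq:heavy}
k\leq16\Delta+64\rho\,\mu(Z).
\end{equation}

\emph{Step 3: large preimages force merges.} Consider the test
\[
\phi_{(x,c)}(y,B)=\one\{x\in\im_B(u)\}\,\one\{y\cdot_Bv\in\im_B(w)\},
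\]
which is witnessed by at most $|u|+|v|+|w|\leq2L$ transitions.

Suppose that $\phi_e(A(e),A-e)=1$ for $e=(x,c)$. Then $x\in S$, and $x\cdot cv=x'\cdot cv$ for some $x'\in S$ whose path labelled $cv$ avoids $e$. In particular, $x'\neq x$. At most $2\Delta$ states of $S$ share their image with another one, so $X\leq2\Delta$.

For each $y$ with $y\cdot v\in Z$, fix a path labelled $w$ which ends at $y\cdot v$. This path and the path labelled $v$ from $y$ use at most $2L$ transitions. If $x\in G$ and $e=(x,c)$ is not one of them, then $\phi_e(y,A-e)=1$. Therefore
\[
N\geq(|G|-2L)\,\mu(Z)\geq \frac k2\,\mu(Z).
\]
The inequality $N\leq4X+\theta$ now gives
\begin{equation}\label{eq:merge}
k\,\mu(Z)\leq16\Delta+2\theta.
\end{equation}

\emph{Conclusion.} Combining \eqref{eq:heavy} and \eqref{eq:merge} yields
\[
k^2\leq16\Delta(k+64\rho)+128\rho\theta.
\]
As $k^2\geq256\rho\theta$, it follows that $k^2\leq32\Delta(k+64\rho)$. Moreover $|Z|\leq\min(k,\rho)$, so $|Z|(k+64\rho)\leq65k\rho$. Hence
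\[
\frac1{|Z|}-\frac1k=\frac{\Delta}{k|Z|}\geq\frac1{32\cdot65\,\rho}. \qedhere
\]
\end{proof}

\subsection{Induction on scales}

Each use of Proposition \ref{prop:step} loses a constant factor. To keep the total loss small, we concatenate many words at each scale and use few scales.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Set $K=\ln(n^7|\W|)$, $\theta=16LK$ and $m=\lceil e^{\sqrt{\ln n}}\rceil$. Define
\[
\ell_0=0,\qquad \ell_{j+1}=m(\ell_j+1),\qquad \rho_j=n\,(2080/m)^j.
\]
For $j\geq1$, we have $m^j\leq\ell_j\leq2m^j$. Let $J\geq0$ be the largest integer such that $\ell_j\leq L$ and $\rho_j\geq m\theta$ for all $1\leq j\leq J$. Since $m^J\leq n$, we have $J\leq\sqrt{\ln n}$.

Apply Proposition \ref{prop:step} to every factor of a word of $\W$, to every way of writing this factor as $ucv$, and to every $\rho\in\{\rho_0,\dots,\rho_{J-1}\}$. This makes at most $n^4|\W|$ applications. With probability at least $1-3n^{-3}$, all the corresponding implications hold. We work on this event.

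We claim that, for $0\leq j\leq J$, every factor of length $\ell_j$ of a word of $\W$ has rank at most $\rho_j$. This is clear for $j=0$. Assume it for some $j<J$, and write a factor of length $\ell_{j+1}$ as
\[
w=c_1v_1\cdots c_mv_m,\qquad c_i\in\Sigma,\quad |v_i|=\ell_j.
\]
Suppose that $\rk(w)>\rho_{j+1}$. Every prefix $u$ of $w$ then satisfies
\[
\rk(u)>\rho_{j+1}\geq m\theta\geq8\theta,\qquad
\rk(u)^2\geq\rho_{j+1}\,m\theta=2080\,\rho_j\theta.
\]
We may therefore apply Proposition \ref{prop:step} with $\rho=\rho_j$ each time a block $c_iv_i$ is appended. Summing the $m$ inequalities gives
\[
\frac1{\rk(w)}\geq\frac{m}{2080\,\rho_j}=\frac1{\rho_{j+1}},
\]
a contradiction. The claim follows, and so every word of $\W$ has rank at most $\rho_J$.

By the maximality of $J$, either $L<2m^{J+1}$ or $\rho_{J+1}<m\theta$. In the first case $\rho_J\leq2m\cdot2080^J\,n/L$, and in the second case $\rho_J\leq m^2\theta$. Both $m$ and $2080^J$ are at most $e^{C\sqrt{\ln n}}$, which proves the theorem.
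\end{proof}

\subsection{Counting maps and subsets}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:typical}]
The map given by a word $uv$ is determined by $u$ and by the restriction of the action of $v$ to $\im(u)$. Consequently, the words which are shorter than $L$, or whose prefix of length $L$ has rank at most $\rho$, give at most
\begin{equation}\label{eq:count}
q^L(1+n^{\rho})
\end{equation}
distinct maps.

For Theorem \ref{thm:main}, take $L=\lceil n^{1/3}\rceil$ and $\W=\Sigma^L$. By Theorem \ref{thm:rank}, with probability at least $1-n^{-2}$, every word of length $L$ has rank at most $\rho=n^{2/3}e^{C\sqrt{\ln n}}$. The bound \eqref{eq:count} then applies to all of $\M$.

For Theorem \ref{thm:typical}, take $L=\lceil\sqrt n\,\rceil$ and apply Theorem \ref{thm:rank} to each singleton $\W$. Each word of length $L$ has rank greater than $\rho=\sqrt n\,e^{C\sqrt{\ln n}}$ with probability at most $n^{-2}$. By Markov's inequality, with probability at least $1-1/n$, the proportion of such words is at most $1/n$. The maps counted in \eqref{eq:count} then form an essential set.
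\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ops}]
Let $L=\lceil n^{1/3}\rceil$, and suppose that all words of length $L$ have rank at most $\rho=n^{2/3+o(1)}$. Apply the usual subset construction in each of the three cases. After a word $w$ has been read, every occupied state of $A$ has the form $x\cdot v$, where $v$ is a suffix of $w$. Here $x$ is the initial state or, in the third case, the target of the added transition.

The states with $|v|\geq L$ lie in the image of the last $L$ letters of $w$, and there are at most $2L$ others. Thus at most $(n+1)^{\rho+2L}$ subsets occur. It remains to add one initial state for the star, and to multiply by $n$ for the concatenation.
\end{proof}

\begin{remark}\label{rk:gap}
In Proposition \ref{prop:step}, we can hide only a proportion of order $1/L$ of the transitions without destroying the relevant paths. An image of size $k$ therefore provides about $k/L$ independent variables. A union bound over all words requires about $L$ of them. For $k\approx n/L$, this forces $L\lesssim n^{1/3}$. A proof of Conjecture \ref{conj} along these lines would have to resample at many positions of the word at once, and to control the overlaps between the transitions used at those positions.
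\end{remark}

\section{Recovering a word from its action: the lower bounds}\label{sec:lower}

We will show that a typical word $w$ of length $\eps\sqrt n$ is almost determined by the set $\{x:x\cdot w\in F\}$. The word is recovered from left to right. Given a correct prefix, a wrong next letter is likely to merge two states of which $w$ accepts exactly one, and this rules the letter out.

Fix $\eps\in(0,1)$, and set
\[
t=\lfloor\eps\sqrt n\rfloor,\qquad k=\lceil\sqrt{n/\eps}\,\rceil.
\]

\subsection{Two trajectories}

Let $w=w_1\cdots w_t$. For $0\leq s,s'\leq t$, let $\lambda(s,s')$ be the length of the longest common suffix of $w_1\cdots w_s$ and $w_1\cdots w_{s'}$. We call $w$ \textbf{generic} if
\begin{equation}\label{eq:generic}
\sum_{s'=0}^t\big(1+\lambda(s,s')\big)\leq4t\qquad\text{for all }0\leq s\leq t.
\end{equation}

\begin{lemma}\label{lem:generic}
A uniformly random word of length $t$ is generic with high probability.
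\end{lemma}

The proof is given in the appendix.

The \textbf{trajectory} of a state $x$ is the sequence $x_s=x\cdot w_1\cdots w_s$, for $0\leq s\leq t$. It is \textbf{simple} if these states are distinct. The \textbf{stopped trajectory} is $x_0,\dots,x_\tau$, where $\tau$ is the first time at which a state is repeated, and $\tau=t$ if there is no such time. We analyse trajectories by revealing transitions as they are used, as in \cite{Nic,CP}. In particular, a given trajectory fails to be simple with probability at most $\sum_{s\leq t}s/n\leq t^2/n$.

\begin{lemma}\label{lem:two}
Fix a generic word $w$ and a time $0\leq i\leq t$. Let $x,x'$ be uniform states, independent of each other and of $A$. The probability that the trajectory of $x$ is simple and that $x_i$ lies on the stopped trajectory of $x'$ is at most $8t/n$.
\end{lemma}

\begin{proof}
Reveal the stopped trajectory $x'_0,\dots,x'_\tau$, and let $\Gamma$ consist of its states and transitions. Each state has at most one outgoing transition in $\Gamma$. For $0\leq\sigma\leq i$, let $Y_\sigma$ be the set of states of $\Gamma$ from which the word $w_{\sigma+1}\cdots w_i$ can be read within $\Gamma$.

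We first bound $\sum_\sigma|Y_\sigma|$. Let $y\in Y_\sigma$, write $y=x'_s$ with $s$ minimal, and put $d=\min(i-\sigma,\tau-s)$. The path from $y$ must follow the trajectory of $x'$ for $d$ steps. Hence $d\leq\lambda(\sigma+d,s+d)$. Moreover, either $\sigma+d=i$ or $s+d=\tau$. The triple $(\sigma+d,s+d,d)$ determines $(\sigma,y)$, so \eqref{eq:generic} gives
\[
\sum_{\sigma=0}^i|Y_\sigma|\leq\sum_{s'=0}^t\big(1+\lambda(i,s')\big)+\sum_{s'=0}^t\big(1+\lambda(s',\tau)\big)\leq8t.
\]

Now reveal the trajectory of $x$ step by step. Call a time $\sigma$ fresh if $\sigma=0$, or if the transition leading to $x_\sigma$ has not been revealed before. At a fresh time, $x_\sigma$ is uniform given the past.

On the event in the statement, let $\sigma$ be the last fresh time with $\sigma\leq i$. A simple trajectory uses no transition twice, so all the transitions used between times $\sigma$ and $i$ belong to $\Gamma$. Therefore $x_\sigma\in Y_\sigma$. A union bound over $\sigma$ shows that the probability is at most $\E[\sum_\sigma|Y_\sigma|]/n\leq8t/n$.
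\end{proof}

\subsection{Ruling out a letter}

Choose states $x^1,\dots,x^k$ and a word $w\in\Sigma^t$ uniformly at random, independently of each other and of $(A,F)$. The \textbf{signature} of $w$ is the vector
\[
O(w)=\big(\one\{x^j\cdot w\in F\}\big)_{1\leq j\leq k}.
\]
For $0\leq i<t$, a letter $c$ is \textbf{ruled out} after time $i$ if there are $j,j'$ such that
\[
x^j_i\cdot c=x^{j'}_i\cdot c\qquad\text{and}\qquad O(w)_j\neq O(w)_{j'}.
\]
The true letter $w_{i+1}$ is never ruled out. We call $i$ \textbf{ambiguous} if some other letter is not ruled out either. Given $A$ and the states $x^j$, the set of letters which are ruled out depends only on $O(w)$ and $w_1\cdots w_i$.

\begin{proposition}\label{prop:ambiguous}
For all sufficiently large $n$, each time $0\leq i<t$ is ambiguous with probability at most $C\sqrt\eps$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:generic}, we may fix a generic word $w$, at the cost of an error $o(1)$. Reveal the $k$ stopped trajectories. Call an index $j$ good if the trajectory of $x^j$ is simple, and neither $x^j_i$ nor $x^j_t$ lies on any of the other stopped trajectories. By Lemma \ref{lem:two}, a given index fails to be good with probability at most
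\[
\frac{t^2}n+\frac{16kt}n\leq33\sqrt\eps.
\]
With probability at least $1-66\sqrt\eps$, there are therefore at least $k/2$ good indices. Condition on stopped trajectories for which this holds.

The endpoints $x^j_t$ of the good indices are distinct, so the corresponding entries of $O(w)$ are independent fair bits. With high probability, each of the two values is taken by at least $k/5$ good indices. Condition on $F$ as well, and assume that this is the case.

Fix a letter $c\neq w_{i+1}$. For a good index $j$, the state $x^j_i$ has been visited only once, and it was left by the letter $w_{i+1}$. The transitions $(x^j_i,c)$ of the good indices are thus distinct and unrevealed, so their targets are independent and uniform.

Since $k=O(\sqrt n)$, with high probability the targets of the good indices with $O(w)_j=0$ cover at least $k/10$ states. The targets of the good indices with $O(w)_j=1$ then all miss these states with probability at most
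\[
\exp\Big(-\frac{k^2}{50n}\Big)\leq e^{-1/(50\eps)}\leq50\eps.
\]
If one of them does not miss, then $c$ is ruled out. A union bound over $c$ shows that $i$ is ambiguous with probability at most $66\sqrt\eps+50q\eps+o(1)$.
\end{proof}

\subsection{Counting signatures}

Formula \eqref{eq:R} involves only accessible states, whereas the states $x^j$ are arbitrary. A short prefix removes this difficulty. We use the theorem of Grusho \cite{Gru} (see also \cite{CN}) that $|\Acc|/n$ converges in probability to the positive root $\nu_q$ of $1-\nu=e^{-q\nu}$. Note that $\nu_q\geq\nu_2>3/4$.

\begin{lemma}\label{lem:acc}
Let $h=\lceil\log_2n\rceil$. With high probability, $x^j_h\in\Acc$ for all $1\leq j\leq k$.
\end{lemma}

\begin{proof}
Condition on $w$ and on $\Acc=U$, where $|U|\geq n/2$. The latter event depends only on the transitions leaving $U$, so the other transitions remain independent and uniform.

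If $x^j_h\notin U$, then the trajectory of $x^j$ stays outside $U$ up to time $h$. Either it repeats a state outside $U$ by that time, or it uses $h$ distinct transitions whose targets all lie outside $U$. These two events have total probability at most $h^2/n+2^{-h}$. The sum of these bounds over $j$ is $o(1)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:main} and \ref{thm:typical}]
Call $w$ \textbf{readable} if it has at most $t/4$ ambiguous times and $x^j_h\in\Acc$ for all $j$. By Proposition \ref{prop:ambiguous}, Lemma \ref{lem:acc} and Markov's inequality, $w$ fails to be readable with probability at most $C\sqrt\eps$. We apply Markov's inequality once more. With probability at least $1-C\sqrt\eps$ over $(A,F,x^1,\dots,x^k)$, at least half of the words of $\Sigma^t$ are readable. Fix such an outcome.

A word can be reconstructed, from left to right, from its signature and the list of the letters which follow its ambiguous times. For a readable word, this list can be padded to length $\lfloor t/4\rfloor$. Hence
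\begin{equation}\label{eq:fibre}
\text{at most $q^{t/4}$ readable words share any given signature.}
\end{equation}

The signature of a readable word is determined by its first $h$ letters and by the set
\[
\{x\in\Acc: x\cdot w_{h+1}\cdots w_t\in F\}.
\]
By \eqref{eq:R}, readable words therefore have at most $q^hR$ distinct signatures. Together with \eqref{eq:fibre}, this gives
\[
R\geq\tfrac12\,q^{3t/4-h}.
\]
Since $\frac34\ln2>\frac12$, we obtain $\ln R\geq\frac12\eps\sqrt n$ for large $n$. This completes the proof of Theorem \ref{thm:main}.

Finally, let $\M_0$ be an essential set. At least $q^t/4$ readable words act as elements of $\M_0$, and the action of a word determines its signature. By \eqref{eq:fibre}, $|\M_0|\geq q^{3t/4}/4$. Letting $\eps$ tend to $0$ sufficiently slowly completes the proof of Theorem \ref{thm:typical}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:generic}}

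Let $D=\lceil3\log_qt\rceil$. The factors of length $D$ at two distinct positions are equal with probability $q^{-D}$, whether or not they overlap. With probability at least $1-1/t$, no factor of length $D$ is therefore repeated.

Let $z$ be a word of length $1\leq d\leq D$. The expected number of occurrences of $z$ in $w$ is at most $tq^{-d}$. Changing one letter of $w$ changes this number by at most $D$. By the bounded differences inequality \cite{McD}, the number of occurrences exceeds $tq^{-d}+t^{3/4}$ with probability at most $\exp(-2\sqrt t/D^2)$. There are $O(t^3)$ such words $z$, so with high probability this happens for none of them.

When both properties hold, for every $s$ we have
\[
\sum_{s'=0}^t\big(1+\lambda(s,s')\big)
=\sum_{d\geq0}\#\{s':\lambda(s,s')\geq d\}
\leq(t+1)+\sum_{d=1}^D\big(tq^{-d}+t^{3/4}\big)+t.
\]
The last term accounts for $d>D$, where only $s'=s$ can contribute. The right-hand side is at most $3t+o(t)$, which proves the lemma. \qed

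\end{document}
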